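\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\cb}{cb}
\newcommand{\bs}{\backslash}
\newcommand{\g}[1]{\gamma_{\mathsf{#1}}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Natural operator space tensor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator spaces, tensor norms, Grothendieck's theorem}

\begin{abstract}
An operator space tensor norm is natural if it comes from the minimal or the
projective norm by finitely many injective and projective hulls. We prove
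that, up to equivalence at the Banach space level, there are exactly
twenty-six natural norms, and we determine every domination between them.
This is the operator space counterpart of Grothendieck's table of fourteen
norms. When all matrix levels are taken into account, we show that the
projective norm generates only finitely many norms, and that the table splits
into at least thirty classes. The exact number of these classes remains open.
\end{abstract}

\maketitle

\section{Introduction}

In his \emph{R\'esum\'e} \cite{Gro}, Grothendieck started from the smallest
and the largest tensor norms on Banach spaces and took injective and
projective hulls, on either side, any number of times. He called the resulting
norms natural, and deduced from his inequality that they fall into at most
fourteen equivalence classes. These were later shown to be distinct; see
\cite[Sec.~27]{DF}.

Blecher \cite{Ble} proposed the same study for operator spaces, and
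Ch\'avez-Dom\'inguez, Dimant and Galicer took it up in \cite{CDG}. They proved
that the \emph{two-sided} hulls of $\min$ and $\proj$ produce exactly six
non-equivalent norms. For one-sided hulls they drew partial diagrams, with
fifteen norms in the \emph{$\proj$ family} (the norms generated by $\proj$) and
sixteen in the \emph{$\min$ family}, and separated some of them. They left
open whether either family is finite, whether most of the dominations are
strict, and how the two families are related by duality.

There are two notions of equivalence in this setting. Two norms are
\emph{completely equivalent} if they are uniformly equivalent at all matrix
levels, and \emph{equivalent at the Banach space level} if they are equivalent
at the first one. Grothendieck's theorem for operator spaces, due to Pisier and
Shlyakhtenko \cite{PS} and to Haagerup and Musat \cite{HM08}, is a statement
about the first level. Araiza, Junge and Palazuelos \cite{AJP} showed that its
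matricial version is false. So the first level is the one where an analogue of
Grothendieck's table can be expected, and our main result provides it.

\begin{theorem}\label{thm:A}
Up to equivalence at the Banach space level there are exactly $26$ natural
operator space tensor norms: $15$ in the $\min$ family and $11$ in the $\proj$
family. They are listed in Table~\ref{table}. The order on the $\min$ family
is given by diagram \eqref{diagram}. Duality maps the $\proj$ family
bijectively onto eleven of these fifteen classes, reversing the order. Each
class of the $\min$ family lies strictly below each class of the $\proj$ family.
\end{theorem}

Our second result concerns all the matrix levels. Put
\[
\nu=\bs\min/ \qquad\text{and}\qquad \eta=/\proj\bs .
\]

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item[(a)] The $\proj$ family is a finite set.
\item[(b)] The norms $\nu$, $(\bs\min)\bs/$ and $\bs/(\min/)$ are equivalent at
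the Banach space level, but no two of them are completely equivalent. The same
is true of $\eta$, $\eta/\bs$ and $/\bs\eta$.
\end{enumerate}
In particular, there are at least $30$ natural norms up to complete equivalence.
\end{theorem}

It follows that the thirty-one norms drawn in \cite{CDG} are pairwise not
completely equivalent, except possibly for one group of three. Theorem~\ref{thm:B}
falls short of a full classification up to complete equivalence: we do not know
whether the $\min$ family is finite in that sense.

The paper is organized as follows. Section~\ref{sec:basic} fixes the notation
and states the results that we borrow. In Section~\ref{sec:min} we identify the
members of the $\min$ family with factorization norms, and in
Section~\ref{sec:proj} we treat the $\proj$ family by duality. These two
sections prove Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(a).
Section~\ref{sec:matrix} contains the example behind Theorem~\ref{thm:B}(b). It
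also shows that the extension theorem of Pisier and Shlyakhtenko fails for
matrix-valued forms. Section~\ref{sec:end} returns to the problems of \cite{CDG}.

\section{Basic definitions}\label{sec:basic}

We refer to \cite{ER,Pis03} for operator spaces and follow the notation of
\cite{CDG}. Thus $E'$ is the dual of $E$, $S_1^n=M_n'$, and $R_n$, $C_n$, $H_r$,
$H_c$ are row and column spaces. The Haagerup norm is $h$, and $\alpha'$ and
$\alpha^t$ are the dual and the transpose of an operator space (o.s.) tensor
norm $\alpha$. Injective and projective always mean completely so.

We write $\alpha\le\beta$ for an inequality between o.s.\ tensor norms at all
matrix levels. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ \emph{at the
first level}, with $C$ independent of the spaces, and $\alpha\sim\beta$ if also
$\beta\lesssim\alpha$. The letter $c$ stands for universal constants.

\subsection{Hulls}
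For a Banach operator space $F$, fix a complete isometry $F\subset\BH$ and a
complete quotient $q_F:Z_F\to F$, where $Z_F$ is an $\ell_1$-sum of spaces
$S_1^n$. The right injective hull $\alpha\bs$ and the right projective hull
$\alpha/$ are defined by requiring
\[
E\otimes_{\alpha\bs}F\hookrightarrow E\otimes_\alpha\BH
\qquad\text{and}\qquad
E\otimes_\alpha Z_F\twoheadrightarrow E\otimes_{\alpha/}F
\]
to be a complete isometry and a complete quotient. The left hulls $/\alpha$
(injective) and $\bs\alpha$ (projective) are defined symmetrically. Symbols on
one side are applied from the inside out, so $\eta/\bs=(\eta/)\bs$. All four
hulls respect $\le$ and $\lesssim$. The following facts, and their left
versions, are proved in \cite[Secs.~10--12]{CDG}.

\begin{enumerate}
\item[(H1)] $\alpha\bs$ is the largest right-injective norm below $\alpha$, and
it agrees with $\alpha$ when the second factor is injective. Likewise $\alpha/$
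is the smallest right-projective norm above $\alpha$, and it agrees with
$\alpha$ when the second factor is projective. The two injective hulls commute,
and so do the two projective hulls. Moreover $\alpha\bs/\bs/=\alpha\bs/$ and
$\alpha/\bs/\bs=\alpha/\bs$.
\item[(H2)] Hulls preserve finite generation, so natural norms are determined
by finite-dimensional spaces. If $\alpha$ is finitely generated and
$\dim F<\infty$, the norm of $z\in M_n(E\otimes_{\alpha/}F)$ is the infimum of
the norms of those $\tilde z\in M_n(E\otimes_\alpha S_1^N)$ that are mapped to
$z$ by some complete contraction $S_1^N\to F$, where $N$ is arbitrary.
\item[(H3)] $\bs(\proj\bs)=(/\proj)/=\proj$ and $(\bs\min)'=/\proj$.
\item[(H4)] The $\min$ family lies between $\min$ and $\nu$, and the $\proj$
family between $\eta$ and $\proj$. We have $\nu\le h+h^t\le h\cap h^t\le\eta$,
together with $\nu\sim h+h^t$, $\eta\sim h\cap h^t$ and $\eta'\sim\nu$.
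\end{enumerate}

\subsection{Factorization norms}
Let $X,Y$ be finite-dimensional and identify $X'\otimes Y$ with the linear maps
$u:X\to Y$. The first level of an o.s.\ tensor norm becomes a functional
$\alpha(u)$. We have $\min(u)=\|u\|_{\cb}$ and $\alpha^t(u)=\alpha(u')$. For
finitely generated $\alpha$, (H1) and (H2) give
\begin{align}
(/\alpha)(u)&=\inf\{\alpha(uq):\ q:X_1\to X\text{ a complete quotient},\
\dim X_1<\infty\},\label{eq:inj}\\
(\bs\alpha)(u)&=\inf\{\alpha(b)\|a\|_{\cb}:\ u=ba,\ a:X\to M_N,\
b:M_N\to Y\}.\label{eq:pro}
\end{align}
We use these formulas, and their transposes, to define the hulls of any
functional on maps. They respect $\sim$.

For a class $\cl C$ of finite-dimensional operator spaces, let $\g C(u)$ be the
infimum of $\|a\|_{\cb}\|b\|_{\cb}$ over the factorizations $u=ba$ through
members of $\cl C$. Let $\cl{SC}$, $\cl{QC}$ and $\cl{SQC}=\cl{QSC}$ be the
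classes of subspaces, quotients and subquotients of members of $\cl C$. We need
three classes:
\[
\cl M=\{M_N\}_N,\qquad \cl T=\{S_1^N\}_N,\qquad
\cl H=\{R_N\oplus_\infty C_N\}_N .
\]
Transposition exchanges $\cl M$ with $\cl T$ and $\cl S$ with $\cl Q$, and it
fixes $\cl H$ up to a factor $2$. The norms $h$ and $h^t$ are the norms of
factorization through column and row spaces. Hence \eqref{eq:pro} and (H4) give
\begin{equation}\label{eq:start}
\bs\min=\g M,\qquad \min/=\g T,\qquad \nu\sim\eta'\sim\g H .
\end{equation}

\begin{lemma}\label{lem:hull}
For every class $\cl C$ we have $/\g C=\g{QC}$ and $\g C\bs=\g{SC}$.
\end{lemma}

\begin{proof}
Suppose $uq=ba$ through $W\in\cl C$. Then $a(\ker q)\subset\ker b$, so $u$
factors through $W/\ker b$ with no larger norms. Conversely, let $u=ba$ with
$a:X\to W/N$ completely contractive, and let $\pi:W\to W/N$ be the quotient
map. Put $X_1=\{(x,z)\in X\oplus_\infty W:ax=\pi z\}$. The first coordinate map
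$q:X_1\to X$ is a complete quotient, and $uq(x,z)=b\pi z$. Thus
$\g C(uq)\le\|b\|_{\cb}$. The second identity follows by taking adjoints.
\end{proof}

\subsection{Consequences of Grothendieck's theorem for operator spaces}
We rely on three known results.
\begin{enumerate}
\item[(T1)] If $X\in\cl{SM}$, $Y\in\cl{QT}$ and $u:X\to Y$, then
$\g H(u)\le c\|u\|_{\cb}$ \cite[Cor.~0.7]{PS}.
\item[(T2)] Every subquotient of $R\oplus C$ is $c$-completely isomorphic to a
subspace of the predual of the hyperfinite $\mathrm{III}_1$ factor. This form is
in \cite{HM07}; earlier embeddings of this kind are in \cite{Jun,Pis04,Xu}.
\item[(T3)] For every $\varepsilon>0$, each finite-dimensional subspace of
$\BH'$ is $(1+\varepsilon)$-completely isomorphic to a member of $\cl{ST}$. This
follows from the strong local reflexivity of $S_1(H)$ \cite[Secs.~6--7]{EJR}.
\end{enumerate}
The idea of combining (T1) with embeddings into $L_1$, as we do next, goes back
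to \cite{PS}; see also \cite{Xu}.

\begin{lemma}\label{lem:GT}
If $X\in\cl{SM}$ and $u:X\to Y$, then $\g H(u)\le c\,\g{QT}(u)$ and
$\g{SH}(u)\le c\,\g{SQT}(u)$.
\end{lemma}

\begin{proof}
Let $u=ba$ through $W$. If $W\in\cl{QT}$, apply (T1) to $a$. If
$W\subset W_1\in\cl{QT}$, apply (T1) to $a:X\to W_1$, and replace the middle
space by the image of $X$ in it.
\end{proof}

\begin{lemma}\label{lem:SQ}
Let $W$ be a finite-dimensional subquotient of $H_r\oplus H_c$, for any Hilbert
space $H$. Then:
\begin{enumerate}
\item[(a)] $\g{ST}(id_W)\le c$ and $\g{QM}(id_W)\le c$;
\item[(b)] $\g{SH}(v)\le c\|v\|_{\cb}$ for every $v:M_N\to W$;
\item[(c)] $\g{SQH}(id_W)\le(/\bs\g{SH})(id_W)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Countably many liftings suffice to norm all the spaces $M_n(W)$, so we may take
$H$ separable. The hyperfinite factor $P\subset\mathcal B(K)$ is injective, so
$P_*\subset P'$ embeds completely isometrically into $\mathcal B(K)'$ (here $P'$
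is the dual space). Now (T2) and (T3) give the first estimate in (a). The same
applies to $W'$, which gives the second. Part (b) follows from (a) and
Lemma~\ref{lem:GT}.

For (c), use (a) to write $id_W=ba$ through a quotient $\pi:M_N\to W_1$, with
$\|a\|_{\cb}\|b\|_{\cb}\le c$. By \eqref{eq:inj} and \eqref{eq:pro},
$(/\bs\g{SH})(id_W)\le\|a\|_{\cb}\,\g{SH}(b\pi)$, and (b) applies. The first
inequality holds because $\g{SH}\le\bs\g{SH}$.
\end{proof}

\section{The $\min$ family}\label{sec:min}

Table~\ref{table} lists fifteen functionals. By \eqref{eq:start} and
Lemma~\ref{lem:hull}, each is equivalent to the member of the $\min$ family
written next to it. The remaining column will be justified in
Section~\ref{sec:proj}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{c|c|c||c|c|c}
\gamma&\min\text{ family}&\proj\text{ family}&
\gamma&\min\text{ family}&\proj\text{ family}\\ \hline
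\|\cdot\|_{\cb}&\min&\proj&&&\\
\g H&\nu&\eta&&&\\
\g{SQH}&/\nu\bs&\bs\eta/&&&\\
\g{SH}&\nu\bs&\eta/&\g{QH}&/\nu&\bs\eta\\
\bs\g{SH}&\bs(\nu\bs)&/(\eta/)&\g{QH}/&(/\nu)/&(\bs\eta)\bs\\
\g M&\bs\min&/\proj&\g T&\min/&\proj\bs\\
\g{QM}&/\bs\min&\bs/\proj&\g{ST}&\min/\bs&\proj\bs/\\
\g{SM}&(\bs\min)\bs&\text{none}&\g{QT}&/(\min/)&\text{none}\\
\g{SQM}&(/\bs\min)\bs&\text{none}&\g{SQT}&/(\min/\bs)&\text{none}
\end{array}
\]
\caption{The $26$ natural norms. The entry from the $\min$ family is equivalent
to $\gamma$, and the entry from the $\proj$ family has its dual equivalent to
$\gamma$. The right half is the transpose of the left half.}\label{table}
\end{table}

In the following diagram, an arrow $\gamma\to\delta$ means
$\delta\lesssim\gamma$. We say that $\delta$ is \emph{below} $\gamma$ if there is
a directed path, possibly empty, from $\gamma$ to $\delta$.
\begin{equation}\label{diagram}
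\vcenter{\xymatrix@R=1.1pc@C=1.6pc{
&&\g H\ar[dl]\ar[dr]&&\\
&\bs\g{SH}\ar[dl]\ar[d]&&\g{QH}/\ar[d]\ar[dr]&\\
\g M\ar[dd]\ar[ddr]&\g{SH}\ar[ddl]\ar[dr]&&\g{QH}\ar[dl]\ar[ddr]&
\g T\ar[ddl]\ar[dd]\\
&&\g{SQH}\ar[dl]\ar[dr]&&\\
\g{SM}\ar[dr]&\g{QM}\ar[d]&&\g{ST}\ar[d]&\g{QT}\ar[dl]\\
&\g{SQM}\ar[dr]&&\g{SQT}\ar[dl]&\\
&&\|\cdot\|_{\cb}&&
}}
\end{equation}

All these dominations hold. Indeed, $\nu$ is projective, so
$\g H\sim\bs\g H\ge\bs\g{SH}$, and \eqref{eq:pro} shows that $\bs\g{SH}$
dominates both $\g{SH}$ and $\g M$. The arrow $\g{SQH}\to\g{QM}$ is
Lemma~\ref{lem:SQ}(a). The other arrows in the left half come from inclusions
of classes, since $R_N\oplus_\infty C_N\subset M_{2N}$. The right half follows by
transposition.

\begin{proposition}\label{prop:minclosed}
Every member of the $\min$ family is equivalent at the Banach space level to
one of the fifteen functionals in \eqref{diagram}.
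\end{proposition}

\begin{proof}
The list contains $\min$ and is stable under transposition. So it suffices to
show that it is stable, up to $\sim$, under the two left hulls.

\emph{The injective hull.} The norm $\|\cdot\|_{\cb}$ is unchanged, and
Lemma~\ref{lem:hull} covers the twelve functionals $\g C$. From
$\g{QH}\le\g{QH}/\lesssim\g H$ we get $/(\g{QH}/)\sim\g{QH}$. Finally,
\begin{equation}\label{eq:QKSH}
/\bs\g{SH}\sim\g{SQH}.
\end{equation}
Here $\ge$ follows from $\bs\g{SH}\ge\g{SH}$, and $\lesssim$ from
Lemma~\ref{lem:SQ}(c).

\emph{The projective hull.} By \eqref{eq:pro}, $\bs\gamma$ depends only on the
values of $\gamma$ at maps with domain $M_N$. On such maps the list collapses
into three groups of five.
\begin{itemize}
\item $\|\cdot\|_{\cb}$, $\g M$, $\g{SM}$, $\g{QM}$ and $\g{SQM}$ all equal
$\|\cdot\|_{\cb}$. Their hull is $\g M$.
\item $\g{QT}$, $\g T$, $\g{QH}$, $\g{QH}/$ and $\g H$ lie between $\g{QT}$ and
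$\g H$. By Lemma~\ref{lem:GT}, their hull is equivalent to $\bs\g H\sim\g H$.
\item $\g{SQT}$, $\g{ST}$, $\g{SQH}$, $\g{SH}$ and $\bs\g{SH}$ lie between
$\g{SQT}$ and $\bs\g{SH}$, and the latter equals $\g{SH}$ on these maps. By
Lemma~\ref{lem:GT}, their hull is equivalent to $\bs\g{SH}$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:minorder}
For $\gamma,\delta$ in \eqref{diagram}, we have $\delta\lesssim\gamma$ only if
$\delta$ is below $\gamma$. In particular, the fifteen functionals are pairwise
non-equivalent.
\end{proposition}

\begin{proof}
We construct four sequences of maps, called $\mathbf m$, $\mathbf e$,
$\mathbf i$ and $\mathbf q$, and find the functionals that stay bounded on each.
Note that $\g{SH}(id_X)$ dominates, up to a constant, the Banach--Mazur distance
from $X$ to a Hilbert space.

Let $\mathbf m_n=id_{\ell_\infty^n}$. Then $\g M(\mathbf m_n)=1$, while
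$\g{SQT}(\mathbf m_n)\gtrsim\sqrt n$ by Lemma~\ref{lem:GT}. So $\mathbf m$ is
bounded exactly for the functionals below $\g M$.

Let $\mathbf e_n$ be the identity of the span $U_n$ of the Rademacher functions
in $\ell_\infty^{2^n}$. As a Banach space, $U_n$ is $2$-isomorphic to $\ell_1^n$.
We have $\g{SM}(\mathbf e_n)=1$, and $\g{SQT}(\mathbf e_n)\gtrsim\sqrt n$ as
before. Also $\g{QM}(\mathbf e_n)\gtrsim\sqrt n$, since a factorization through
$\cl{QM}$ embeds $U_n'\simeq\ell_\infty^n$ into the trace class, which has
cotype~$2$ \cite{TJ}. So $\mathbf e$ is bounded exactly below $\g{SM}$.

Let $\mathbf i_n$ be the identity of the diagonal $I_n=R_n\cap C_n$ of
$R_n\oplus_\infty C_n$, so that $\g{SH}(\mathbf i_n)=1$. We recall why
$\g M(\mathbf i_n)\ge\sqrt n/2$ (compare \cite{HP}). Since $M_N$ is injective, a
factorization through it yields a projection of $R_n\oplus_\infty C_n$ onto
$I_n$. After averaging over the unitary group, the projection has the form
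$(x,y)\mapsto sx+(1-s)y$. Its $\cb$-norm is then at least
$\sqrt n\max(|s|,|1-s|)$. By Lemma~\ref{lem:GT}, also
$\g{QT}(\mathbf i_n)\gtrsim\g H(\mathbf i_n)\gtrsim\sqrt n$. So $\mathbf i$ is
bounded exactly below $\g{SH}$.

By Lemma~\ref{lem:SQ}(a), $\mathbf i_n=ba$ through a quotient $\pi:M_N\to W$,
with $\|a\|_{\cb}\le1$ and $\|b\|_{\cb}\le c$. Let $\mathbf q_n=b\pi:M_N\to I_n$.
Then $(\bs\g{SH})(\mathbf q_n)\le c$. On the other hand, $/\g{QT}=\g{QT}$ gives
$\g{QT}(\mathbf q_n)\ge\g{QT}(b)\ge\g{QT}(\mathbf i_n)\gtrsim\sqrt n$. So
$\mathbf q$ is bounded exactly below $\bs\g{SH}$.

Taking adjoints gives four more sequences $\mathbf m',\mathbf e',\mathbf i',
\mathbf q'$. The sequences on which each functional is bounded are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
\g H&\text{none}&\g{SQH}&\mathbf q,\mathbf i,\mathbf q',\mathbf i'\\
\bs\g{SH}&\mathbf q&\g{SM}&\mathbf q,\mathbf i,\mathbf m,\mathbf e\\
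\g{SH}&\mathbf q,\mathbf i&\g{QM}&
\mathbf q,\mathbf i,\mathbf m,\mathbf q',\mathbf i'\\
\g M&\mathbf q,\mathbf m&\g{SQM}&
\mathbf q,\mathbf i,\mathbf m,\mathbf e,\mathbf q',\mathbf i'
\end{array}
\]
The norm $\|\cdot\|_{\cb}$ is bounded on all eight, and the sets for the six
remaining functionals are obtained by exchanging primed and unprimed sequences.
If $\delta\lesssim\gamma$, the set of $\gamma$ is contained in the set of
$\delta$. By inspection, this happens only when $\delta$ is below $\gamma$.
\end{proof}

\section{The $\proj$ family}\label{sec:proj}

In contrast with the Banach space setting, the $\proj$ family cannot be read
off from the $\min$ family by formal duality \cite[Sec.~12]{CDG}. Only the
following inequalities are automatic at the first level:
\begin{equation}\label{eq:easy}
(\bs\alpha)'\lesssim/(\alpha'),\qquad (/\alpha)'\lesssim\bs(\alpha').
\end{equation}
To see them, view $T:E\to F'$ as a functional on $E\otimes F$. If $q:E_1\to E$
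is a complete quotient, then $(\bs\alpha)'(T)=(\bs\alpha)'(Tq)\le\alpha'(Tq)$,
because $\bs\alpha$ is left-projective. If $T=ba$ through $M_N$, then
$(/\alpha)'(T)\le\|a\|_{\cb}\alpha'(b)$, because $/\alpha=\alpha$ on
$M_N\otimes F$. The next lemma supplies the reverse inequalities that we need.

\begin{lemma}\label{lem:fact}
Let $G$ be a Banach operator space and $\dim F<\infty$. Suppose that
$T:G\to F'$ has norm at most one as a functional on $G\otimes_\alpha F$. Then
$T=ba$ through a finite-dimensional space $W$, with $b$ one-to-one and
$\|a\|_{\cb}\|b\|_{\cb}\le c$, where:
\begin{enumerate}
\item[(a)] $W$ is a quotient of some $\BH$, if $\alpha$ is $/\proj$ or $\bs/\proj$;
\item[(b)] $W\in\cl{QH}$, if $\alpha$ is $\eta$ or $\bs\eta$;
\item[(c)] $W$ is a subquotient of some $H_r\oplus H_c$, if $\alpha$ is $\eta/$
or $\bs\eta/$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each item, the statement for $\bs\alpha$ follows from the one for $\alpha$.
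Indeed, factor $Tq_G=ba$ on $Z_G$. As $b$ is one-to-one, $a$ vanishes on
$\ker q_G$ and passes to $G$.

For $/\proj$, the Hahn--Banach theorem extends $T$ to a complete contraction
$\tilde T:\BH\to F'$. Take $W=\BH/\ker\tilde T$.

A functional bounded for $\eta\sim h\cap h^t$, on any pair of spaces, is the sum
of one bounded for $h$ and one bounded for $h^t$. So the associated map factors
as $b_1a_1$ through some $H_r\oplus H_c$ \cite[\S1.4]{PS}. For (b), take
$W=(H_r\oplus H_c)/\ker b_1$. Its dual is finite-dimensional, hence contained in
the sum of a finite-dimensional column space and a finite-dimensional row
space. Thus $W\in\cl{QH}$.

For (c), factor $q_F'T:G\to Z_F'$ in this way, and recall that $q_F'$ is a
complete isometry. Take $W=b_1^{-1}(q_F'(F'))/\ker b_1$.
\end{proof}

\begin{proposition}\label{prop:duals}
The duals of the eleven norms of the $\proj$ family in Table~\ref{table} are as
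stated there. Moreover,
\begin{equation}\label{eq:collapse}
/\bs\eta\sim\eta\qquad\text{and}\qquad\bs/(\eta/)\sim\bs\eta/ .
\end{equation}
\end{proposition}

\begin{proof}
The duals of $\proj$, $/\proj$ and $\eta$ are given by (H3) and
\eqref{eq:start}. Starting from them, \eqref{eq:easy} and its transpose give
$\alpha'\lesssim\gamma$ for every entry of the table. Conversely,
Lemma~\ref{lem:fact} gives
\[
\g{QM}\lesssim(\bs/\proj)',\qquad\g{QH}\lesssim(\bs\eta)',\qquad
\g{SQH}\lesssim(\bs\eta/)' .
\]
We used (T3) for the first inequality and Lemma~\ref{lem:SQ}(c) for the last.

Now let $\alpha$ be $\eta/$ or $\bs\eta$. Let $E\subset\BH$ and $F$ be
finite-dimensional, and let $T:E\to F'$ satisfy $(/\alpha)'(T)\le1$. Extend $T$
to a functional of norm at most one on $\BH\otimes_\alpha F$, and factor the
extension as $ba$ through $W$ by Lemma~\ref{lem:fact}. The map $a|_E:E\to W$
extends to $\BH$, so
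$\g M(a|_E)=(/\proj)'(a|_E)\le\|a\|_{\cb}$. Therefore $T=b\,v\,a_0$, with
\[
a_0:E\to M_N,\qquad v:M_N\to W,\qquad
\|b\|_{\cb}\|v\|_{\cb}\|a_0\|_{\cb}\le c .
\]
If $\alpha=\eta/$, Lemma~\ref{lem:SQ}(b) applied to $v$ yields
$(\bs\g{SH})(T)\le c$. Up to transposition, this completes the table. If
$\alpha=\bs\eta$, then $W\in\cl{QH}$, and Lemma~\ref{lem:GT} gives
$\g H(v)\lesssim\g{QT}(v)\lesssim\|v\|_{\cb}$. Hence
$\eta'\lesssim(/\bs\eta)'$, that is, $/\bs\eta\lesssim\eta$. The reverse
inequality is in (H4).

Finally, \eqref{eq:easy} and \eqref{eq:QKSH} give
$(\bs/(\eta/))'\lesssim/\bs\g{SH}\sim\g{SQH}\sim(\bs\eta/)'$. So
$\bs\eta/\lesssim\bs/(\eta/)$, and the reverse inequality follows from
$/(\eta/)\le\eta/$.
\end{proof}

\begin{proposition}\label{prop:projclosed}
Every member of the $\proj$ family is equivalent at the Banach space level to
one of the eleven in Table~\ref{table}.
\end{proposition}

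\begin{proof}
The list is stable under transposition, so again only the left hulls need to be
computed. Up to $\sim$, they are the following.
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
\alpha&/\alpha&\bs\alpha&\alpha&/\alpha&\bs\alpha\\ \hline
\proj&/\proj&\proj&\eta&\eta&\bs\eta\\
/\proj&/\proj&\bs/\proj&\bs\eta&\eta&\bs\eta\\
\bs/\proj&/\proj&\bs/\proj&(\bs\eta)\bs&\eta&\bs\eta\\
\proj\bs&\eta&\proj&\eta/&/(\eta/)&\bs\eta/\\
\proj\bs/&/(\eta/)&\proj&/(\eta/)&/(\eta/)&\bs\eta/\\
&&&\bs\eta/&/(\eta/)&\bs\eta/
\end{array}
\]
Apart from the definitions, we used the following facts.
\begin{itemize}
\item The row of $\bs/\proj$ follows from $/\proj\le\bs/\proj\le\proj$.
\item The rows of $\bs\eta$ and $(\bs\eta)\bs$ follow from
$\eta\le(\bs\eta)\bs\le\bs\eta$ and \eqref{eq:collapse}. The row of $/(\eta/)$
also follows from \eqref{eq:collapse}.
\item The projective hulls of $\proj\bs$ and $\proj\bs/$ are given by (H3).
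\item The norm $/(\beta/)$ depends only on $\beta$ on the products
$\BH\otimes Z_F$. There $\proj\bs=\eta$ and $\bs\eta=/\bs\eta\sim\eta$. This gives
the injective hulls of $\proj\bs/$ and $\bs\eta/$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:minclosed} and~\ref{prop:minorder} describe the $\min$
family. For finitely generated norms, $\alpha\lesssim\beta$ if and only if
$\beta'\lesssim\alpha'$. So Propositions~\ref{prop:minorder}, \ref{prop:duals}
and~\ref{prop:projclosed} describe the $\proj$ family. By (H4), it remains to see
that $\eta\not\lesssim\nu$. By \eqref{eq:start}, $\nu$ and $\eta'$ are bounded on
the identities of $R_n$ and $C_n$. Trace duality then forces
$\eta(id_{R_n})\gtrsim n$.
\end{proof}

Finiteness of the $\proj$ family holds exactly and at all matrix levels. It
does not require Grothendieck's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
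Let $B$ stand for spaces of the form $\BH$ and $Z$ for spaces of the form $Z_F$.
We claim that the restriction of any member $\alpha$ of the family is
\begin{itemize}
\item $\proj$ on $B\otimes B$, and one of $\proj,\eta$ on $Z\otimes Z$;
\item one of $\proj,\eta,\eta/$ on $Z\otimes B$, and one of $\proj,\eta,\bs\eta$
on $B\otimes Z$.
\end{itemize}
On $B\otimes B$ this holds because $\eta\le\alpha\le\proj$. For the rest we use
induction, and by symmetry we consider only left hulls.

The norm $\bs\alpha$ agrees with $\alpha$ when the first factor is $Z$. On
$B\otimes Z$ it is determined by $\alpha$ on $Z\otimes Z$, so it is $\proj$ or
$\bs\eta$. The norm $/\alpha$ agrees with $\alpha$ when the first factor is $B$.
On $Z\otimes B$ it equals $/\proj=\eta$. On $Z\otimes Z$ it is one of $/\proj$,
$\eta$ and $/\bs\eta$. There $/\proj=\proj$ by (H3), and
$\eta\le/\bs\eta\le\bs\eta=\eta$. This proves the claim.

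Suppose that a left hull and a right hull are applied consecutively, in either
order, to a member $\beta$ of the family. The result depends only on one of the
four restrictions of $\beta$. So only finitely many norms arise in this way.
Every member of the family comes from one of these, or from $\proj$, by hulls on
a single side. By (H1), at most three such hulls are needed.
\end{proof}

\section{The higher matrix levels}\label{sec:matrix}

We construct a column-valued bilinear map that is small for $/\proj$, although
none of its extensions in the second variable is small for both $h$ and $h^t$.
The use of column-valued maps modelled on two-player games is taken from
\cite{AJP}; see also \cite{AJP2}. The example and the estimate below are
different from theirs.

Fix an integer $k\ge2$, let $n=k^5$ and write $[n]=\{1,\dots,n\}$. Let $X_1$ and
$X_2$ be two copies of $\ell_\infty^n(C_n)$, both with basis $(x_v)$ indexed by
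$v=(i,j)\in[n]^2$. In $X_1$, $x_{ij}$ is the $j$-th vector of the $i$-th summand.
In $X_2$, it is the $i$-th vector of the $j$-th summand. Put
\[
E=(X_1\oplus_1X_2)/\{(x,-x)\}.
\]
Thus $E'\subset X_1'\oplus_\infty X_2'$ completely isometrically. For all signs
$\epsilon_l$,
\begin{equation}\label{eq:signs}
\Big\|\sum_j\epsilon_jx_{ij}\Big\|_E\le1\quad\text{for each }i,\qquad
\Big\|\sum_i\epsilon_ix_{ij}\Big\|_E\le1\quad\text{for each }j.
\end{equation}

Let $J$ be the set of triples $b=(f,g,a)$, with $f,g:[n]\to[k]$ and $a\in[k]$.
Let $F$ be the $\ell_1$-sum of copies of $R_k$ indexed by the pairs $(f,g)$, with
basis $(y_b)_{b\in J}$. Then $F$ is projective and $F'$ is injective. A linear map
$\rho$ from $F$ into a space of operators is completely contractive if and only if
\begin{equation}\label{eq:cc}
\sum_a\rho(y_{f,g,a})^*\rho(y_{f,g,a})\le1\quad\text{for all }f,g.
\end{equation}
Write $v\in b$ when $f(i)=g(j)=a$. With $K=\ell_2([n]^2\times J)$, define
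\[
w:E\times F\to K_c,\qquad w(x_v,y_b)=n^{-1/2}\,\ind_{v\in b}\,e_{v,b}.
\]
We also regard $w$ as a column with entries in $E'\otimes F'$.

\begin{lemma}\label{lem:upper}
As a column over $E'\otimes_{/\proj}F'$, $w$ has norm at most $2$.
\end{lemma}

\begin{proof}
Define complete contractions $\sigma$ on $X_1$ and $\rho$ on $F$ by
\[
\sigma(x_{ij})e_l=\delta_{il}\,e_i\otimes e_j,\qquad
\rho(y_b)e_l=\ind_{f(l)=a}\,e_l\otimes e_b\qquad(l\in[n]).
\]
Let $\xi=n^{-1/2}\sum_le_l\otimes e_l$. Let $V$ send
$e_i\otimes e_j\otimes e_i\otimes e_b$ to $\ind_{g(j)=a}\,e_{(i,j),b}$, and the
other basis vectors to $0$. Then $\|V\|\le1$ and
$w(x,y)=V(\sigma(x)\otimes\rho(y))\xi$. So $w$ has norm at most one over
$X_1'\otimes_{\proj}F'$, and by symmetry also over $X_2'\otimes_{\proj}F'$. Its
image over $(X_1'\oplus_\infty X_2')\otimes_{\proj}F'$ is the sum of these two
columns. The result follows because $/\proj$ is left-injective.
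\end{proof}

\begin{proposition}\label{prop:lower}
Let $\rho_0:F\to\BH$ be a complete contraction, and let
$\tilde w:E\times\BH\to K_c$ be bilinear with $\tilde w(x,\rho_0y)=w(x,y)$. If
$\tilde w$ has $\cb$-norm at most $\Lambda$ on both $E\otimes_h\BH$ and
$E\otimes_{h^t}\BH$, then $\Lambda\ge\sqrt k/7$.
\end{proposition}

\begin{proof}
Put $u=\tilde w/\Lambda$, and write $y_b$ for $\rho_0(y_b)$.

\emph{Step 1: two factorizations.} By the factorization theorem for the Haagerup
norm \cite[Sec.~9.4]{ER}, $u(x,y)=\sigma(x)\rho(y)$, where $\rho:\BH\to L_c$ and
$\sigma:E\to\mathcal B(L,K)$ are complete contractions. There is a state $\phi$
with $\|\rho(y)\|^2\le\phi(y^*y)$. Averaging over signs in \eqref{eq:signs} gives,
for all $y\in\BH$,
\begin{equation}\label{eq:first}
\sum_j\|u(x_{ij},y)\|^2\le\phi(y^*y),\qquad
\sum_i\|u(x_{ij},y)\|^2\le\phi(y^*y).
\end{equation}
In the other order, $u(x,y)=\rho_1(y)\sigma_1(x)$ with complete contractions,
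where $\sigma_1$ takes values in a column space. Let $m_v=\|\sigma_1(x_v)\|^2$.
By \eqref{eq:signs}, $\sum_vm_v\le n$. For any finite family $(z_l)$ in $\BH$,
\begin{equation}\label{eq:second}
\sum_l\|u(x_v,z_l)\|^2\le m_v\Big\|\sum_lz_l^*z_l\Big\|.
\end{equation}
Let $\EE$ denote the uniform average over $b\in J$, so that
$\EE\ind_{v\in b}=k^{-2}$. On families $(z_{v,b})$ in $\BH$ consider the seminorm
\[
\Phi(z_{v,b})=\Big(\frac{k^2}{n^2}\sum_v
\EE\,\ind_{v\in b}\,\|u(x_v,z_{v,b})\|^2\Big)^{1/2}.
\]
Since $\Phi(y_b)=1/(\Lambda\sqrt n)$, we must prove $\Phi(y_b)\le7/\sqrt{kn}$.

\emph{Step 2: an orthogonal expansion.} Let $Y_b=y_b^*y_b$. By \eqref{eq:cc},
$0\le Y_b\le1$ and $\EE Y_b\le1/k$. Put $s_i=k\ind_{f(i)=a}-1$ and
$t_j=k\ind_{g(j)=a}-1$. The functions $s_i$, $t_j$ and $s_it_j$ are mutually
orthogonal in $L_2(J)$, with squared norms $k-1$, $k-1$ and $(k-1)^2$. Define
self-adjoint operators
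\[
A_i=\EE\,s_iY_b,\qquad B_j=\EE\,t_jY_b,\qquad D_{ij}=\EE\,s_it_jY_b .
\]
Bessel's inequality, applied to the vectors $Y_b\xi$, and $\EE Y_b^2\le1/k$ give
\begin{equation}\label{eq:bessel}
\sum_iA_i^2\le1,\qquad\sum_jB_j^2\le1,\qquad\sum_{i,j}D_{ij}^2\le k .
\end{equation}
Since $k^2\ind_{v\in b}=(1+s_i)(1+t_j)$, we have
\[
\bar Y_v:=k^2\,\EE\,\ind_{v\in b}Y_b=\EE Y_b+A_i+B_j+D_v .
\]
Let $P_i$ and $Q_j$ be the spectral projections of $A_i$ and $B_j$ for the
interval $(1/k,\infty)$. By \eqref{eq:bessel},
\[
\sum_iP_i\le k^2,\quad\sum_jQ_j\le k^2,\quad
A_i\le\tfrac1k+P_i,\quad B_j\le\tfrac1k+Q_j .
\]
Put $\theta_v=1-P_i-Q_j$, a self-adjoint contraction. We estimate the three terms
of $y_b=y_bP_i+y_bQ_j+y_b\theta_v$.

\emph{Step 3: the first two terms.} The operator $y_bP_i$ does not depend on
$j$, so \eqref{eq:first} gives
\[
\Phi(y_bP_i)^2\le\frac{k^2}{n^2}\sum_i\phi\big(P_i(\EE Y_b)P_i\big)
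\le\frac{k^3}{n^2}=\frac1{k^2n}.
\]
The same bound holds for $\Phi(y_bQ_j)^2$.

\emph{Step 4: the third term.} We have $P_i\theta_v=-P_iQ_j$,
$Q_j\theta_v=-Q_jP_i$ and $D_v\le\frac1k+\frac k4D_v^2$. Therefore
\[
\theta_v\bar Y_v\theta_v\le S_v:=\tfrac4k+G_v,\qquad
G_v:=Q_jP_iQ_j+P_iQ_jP_i+\tfrac k4\,\theta_vD_v^2\theta_v\ge0 .
\]
Each of the first two terms of $G_v$ has sum over $v$ at most $k^4$. Moreover,
by \eqref{eq:bessel},
\[
\sum_v\theta_vD_v^2\theta_v\le3\sum_v\big(D_v^2+P_iD_v^2P_i+Q_jD_v^2Q_j\big)
\le3(k+2k^3)\le9k^3 .
\]
Hence $\sum_vG_v\le5k^4$. Write $y_b\theta_v=z_{v,b}+z'_{v,b}$, where
\[
z_{v,b}=\tfrac4k\,y_b\theta_vS_v^{-1},\qquad z'_{v,b}=y_b\theta_vS_v^{-1}G_v .
\]
As $G_v$ commutes with $S_v$,
\begin{align*}
k^2\,\EE\,\ind_{v\in b}\,z_{v,b}^*z_{v,b}&\le\tfrac{16}{k^2}S_v^{-1}\le\tfrac4k,\\
k^2\,\EE\,\ind_{v\in b}\,(z'_{v,b})^*z'_{v,b}&\le G_vS_v^{-1}G_v\le G_v .
\end{align*}
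Applying \eqref{eq:second} to the first family and \eqref{eq:first} to the
second,
\[
\Phi(z_{v,b})^2\le\frac1{n^2}\sum_v\frac{4m_v}k\le\frac4{kn},\qquad
\Phi(z'_{v,b})^2\le\frac1{n^2}\sum_v\phi(G_v)\le\frac5{kn}.
\]
Altogether, $\Phi(y_b)\le(2/\sqrt k+2+\sqrt5)/\sqrt{kn}\le7/\sqrt{kn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
The equivalences at the Banach space level follow from the proof of
Proposition~\ref{prop:minclosed}, from \eqref{eq:collapse}, and by transposition.

We first claim that
\begin{equation}\label{eq:gap}
\bs\min\le C\,(\bs\min)\bs\ \text{ on }E\otimes F
\quad\Longrightarrow\quad C\ge\sqrt k/14 .
\end{equation}
By Lemma~\ref{lem:upper} and (H3), $w$ has $\cb$-norm at most $2$ on
$E\otimes_{\bs\min}F$. So it has $\cb$-norm at most $2C$ on
$E\otimes_{(\bs\min)\bs}F\subset E\otimes_{\bs\min}\BH$. Since $K_c$ is injective,
$w$ extends to the larger space with the same norm. As $\bs\min\le h$ and
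$\bs\min\le h^t$, Proposition~\ref{prop:lower} gives \eqref{eq:gap}.

Because $F$ is projective, $(\bs\min)\bs/=(\bs\min)\bs$ on $E\otimes F$. On the
other hand, $\nu$ and $\bs/(\min/)$ are left-projective, so they dominate
$\bs\min$. Letting $k\to\infty$ in \eqref{eq:gap}, neither of them is completely
equivalent to $(\bs\min)\bs/$. By transposition, $\nu$ is not completely
equivalent to $\bs/(\min/)$ either.

Now view $w$ as a column over $E'\otimes F'$. Both $\eta$ and $/\bs\eta$ are
dominated by $/\proj$, so they give $w$ norm at most $2$. Because $F'$ is
injective, $\eta/\bs=\eta/$ on $E'\otimes F'$. Suppose that $w$ has norm less than
$\Lambda$ for $\eta/$. By (H2), $w$ is the image, under a complete contraction
$R:S_1^N\to F'$, of a column $\tilde w$ over $E'\otimes_\eta S_1^N$ of norm less
than $\Lambda$. Since $h\cap h^t\le\eta$ and $h$ is self-dual, $\tilde w$ satisfies
the hypotheses of Proposition~\ref{prop:lower} with $\rho_0=R':F\to M_N$. So
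$\Lambda\ge\sqrt k/7$. Thus $\eta/\bs$ is completely equivalent to neither $\eta$
nor $/\bs\eta$. Transposition separates $/\bs\eta$ from $\eta$.

Two of the $26$ classes therefore split into at least three classes each, which
gives at least $30$.
\end{proof}

For $p=1$, the extension property in the next statement does hold
\cite[Cor.~0.6]{PS}.

\begin{corollary}
There is no constant $C$ such that, for all $N,m,p$ and all subspaces
$X\subset M_N$, every complete contraction $X\to M_p(S_1^m)$ extends to $M_N$
with $\cb$-norm at most $C$.
\end{corollary}

\begin{proof}
Suppose that $C$ exists. Let $t\in M_p(E\otimes F)$ have norm less than one for
$(\bs\min)\bs$. By (H2), the map $t:E'\to M_p(F)$ factors as $t_1a$, with complete
contractions $a:E'\to M_N$ and $t_1:M_N\to M_p(\BH)$, where $F\subset\BH$. The map
$t_1$ sends $X=a(E')$ into $M_p(F)$. Since $F$ is completely contractively
complemented in some $S_1^m$, $t_1|_X$ extends to $t_2:M_N\to M_p(F)$ with
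$\|t_2\|_{\cb}\le C$. Then $t=t_2a$ has norm at most $C$ for $\bs\min$. This
contradicts \eqref{eq:gap} for large $k$.
\end{proof}

\section{Conclusions and some open questions}\label{sec:end}

The results above have the following consequences for the problems listed at
the end of \cite{CDG}.

\emph{Strictness of the dominations (Problem 7).} The sixteen norms in their
diagram of the $\min$ family represent all the classes of \eqref{diagram} except
$\g{SQH}$. Only $\g H$ is repeated, through the three norms of
Theorem~\ref{thm:B}(b). So no two of the sixteen are completely equivalent.
Their diagram of the $\proj$ family consists of our eleven norms, together with
$\eta/\bs$, $/\bs\eta$, $\bs/(\eta/)$ and $(\bs\eta)\bs/$. So no two of these
fifteen are completely equivalent, except possibly among $\bs\eta/$ and the last
two.

\emph{Left injectivity of $\eta/$ (Problem 8).} The answer is negative, already
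at the Banach space level. The duals of $\eta/$ and $/(\eta/)$ are equivalent to
$\g{SH}$ and $\bs\g{SH}$, and the identities of $R_n\cap C_n$ separate them.

\emph{The $\min$ family and its duals (Problems 9 and 11).} At the Banach space
level the family is given by \eqref{diagram}. Exactly four of its classes have
duals that are not equivalent to natural norms, namely $\g{SM}$, $\g{QT}$,
$\g{SQM}$ and $\g{SQT}$.

\emph{Symmetric norms (Problem 12).} Transposition fixes exactly six of the $26$
classes. They are those of the six two-sided norms $\min$, $/\nu\bs$, $\nu$,
$\eta$, $\bs\eta/$ and $\proj$.

\medskip
We have not been able to settle the following two questions, which concern the
higher matrix levels.

\textbf{Problem A.} Is the $\min$ family finite up to complete equivalence? The
proof of Theorem~\ref{thm:B}(a) does not apply to it. Starting from $\min$ and
applying $\alpha\mapsto\bs/\alpha$ and $\alpha\mapsto\alpha\bs/$ alternately, one
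obtains an increasing sequence of norms on $\BH\otimes\BH$. At the Banach space
level it becomes equivalent to $\nu$ after two steps. We do not know whether it
stabilizes up to complete equivalence.

\textbf{Problem B.} Are $\bs\eta/$ and $\bs/(\eta/)$ completely equivalent? Up to
transposition, this is the only domination in the diagrams of \cite{CDG} whose
strictness is undecided.

\end{document}
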